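\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\Box$}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\begin{center}
{\large\bf Normal and Gorenstein Rees algebras of ideals of \\
vertex covers: sharp criteria}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Let $J$ be the ideal of vertex covers of a graph $G$. Villarreal
proved that the Rees algebra of $J$ is normal if $G$ is perfect, that is, if
every non-trivial facet of the independence polytope of $G$ comes from a
clique, and that it is Gorenstein if $G$ is also unmixed. We prove that
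normality still holds when there are up to five other facets, and that five is
best possible. We also prove that a square-free monomial ideal of height at
least two has a Gorenstein Rees algebra exactly when it is the ideal of vertex
covers of a perfect graph. Our main tool implies that a monomial ideal in $n$
variables is normal as soon as its first $\lceil n/2\rceil$ powers are
integrally closed. This replaces the bound $n-1$ of Reid, Roberts and Vitulli
by the optimal one.
\end{abstract}

\section{Introduction}

Let $K$ be a field, let $R=K[x_1,\ldots,x_n]$, and let $I$ be a non-zero
monomial ideal of $R$ with minimal generators $x^{v_1},\ldots,x^{v_q}$. The
{\it Rees algebra\/} $R[It]=\bigoplus_{k\geq 0}I^kt^k$ is the semigroup ring of
$\mathbb{N}{\cal A}'$, where
$$
{\cal A}'=\{e_1,\ldots,e_n,(v_1,1),\ldots,(v_q,1)\}\subset\mathbb{Z}^{n+1}
$$
and the $e_i$ are unit vectors. The cone $\mathbb{R}_+(I)$ generated by
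${\cal A}'$ is the {\it Rees cone\/} of $I$. Its lattice points describe the
normalization:
\begin{equation}\label{closure}
\overline{R[It]}=\bigoplus_{k\geq 0}\overline{I^k}t^k=
K[\{x^at^k\vert\,(a,k)\in\mathbb{Z}^{n+1}\cap\mathbb{R}_+(I)\}].
\end{equation}
Thus $R[It]$ is normal if and only if all powers of $I$ are integrally closed,
and in that case $I$ is called {\it normal}.

Let $G$ be a simple graph on $X=\{x_1,\ldots,x_n\}$ with at least one edge;
isolated vertices are allowed. Its {\it ideal of vertex covers\/} $I_c(G)$ is
the intersection of the primes $(x_i,x_j)$ over the edges of $G$. Its {\it
independence polytope\/} $P(G)\subset\mathbb{R}^n$ is the convex hull of the
incidence vectors of the independent sets of $G$, the empty set included. Apart
from the trivial facets $y_i\geq 0$, each facet of $P(G)$ is given by a unique
inequality
\begin{equation}\label{facet}
\langle c,y\rangle\leq d\ \ \ \ \ (c\in\mathbb{N}^n,\ d\geq 1,\
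\gcd(c_1,\ldots,c_n,d)=1).
\end{equation}
Here $d=1$ if and only if $c$ is the incidence vector of a clique. When
$d\geq 2$ we speak of a {\it non-clique facet}. We set
$$
\rho(G)=\dim_{\mathbb{R}}\,{\rm span}\{(c,d)\vert\,\langle c,y\rangle\leq d
\mbox{ is a non-clique facet of }P(G)\}.
$$
This is at most the number of non-clique facets. By the theorem of Lov\'asz,
Fulkerson and Chv\'atal \cite{chvatal}, $G$ is perfect if and only if
$\rho(G)=0$.

Our starting point is the work of Villarreal
\cite[Theorem~2.10, Corollary~2.12]{perfect}: if $G$ is perfect then
$R[I_c(G)t]$ is normal, and if $G$ is also unmixed then $R[I_c(G)t]$ is
Gorenstein. Normality has since been proved for odd cycles and shown to be
preserved by taking cones \cite{anr}. It has been characterized for graphs with
independence number at most two \cite{mos,dmv}. It is equivalent to the integer
round-up property for the weighted chromatic number, which is known for
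series-parallel graphs \cite{km}, for graphs with no odd subdivision of $K_4$
(Gerards, see \cite[p.~1207]{Schr2}), and for $h$-perfect line graphs and
claw-free $t$-perfect graphs \cite{benchetrit}. None of these classes contains
all perfect graphs. Closer to our point of view are Shepherd's near-perfect
graphs \cite{shepherd}, which he characterized by a colouring property. In these
graphs the only possible non-clique facet has $c=(1,\ldots,1)$, so
$\rho(G)\leq 1$.

Our results are as follows. We prove that $R[I_c(G)t]$ is normal whenever
$\rho(G)\leq 5$, and in particular whenever $P(G)$ has at most five non-clique
facets, whatever their coefficients. More generally, normality is decided by the
powers $I_c(G)^k$ with $3\leq k\leq\rho(G)/2$ (Theorem~\ref{five}). The number
five is optimal: for a graph of Laurent and Seymour, which has six non-clique
facets, the Rees algebra is neither normal nor Cohen-Macaulay
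(Proposition~\ref{six}).

We then classify the square-free monomial ideals with Gorenstein Rees algebra.
In height at least two they are exactly the ideals of vertex covers of perfect
graphs, unmixed or not (Theorem~\ref{gorenstein}). This may be compared with the
result of Herzog, Hibi and Trung \cite{hht} that the vertex cover algebra of a
simplicial complex, which is a symbolic Rees algebra, is Gorenstein exactly for
graphs. It may also be compared with the characterization of perfect graphs by
reflexive polytopes in \cite{ht}.

Both theorems depend on a general bound for the first degree in which a graded
semigroup misses a lattice point of its cone (Theorem~\ref{half}). Reid, Roberts
and Vitulli \cite[Proposition~3.1]{rrv} showed that a monomial ideal is normal
if its first $n-1$ powers are integrally closed; see \cite{am} for a recent use
of this test. Our bound shows that $\lceil n/2\rceil$ powers suffice
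(Corollary~\ref{rrv-half}), and this is optimal for every $n\geq 2$
(Proposition~\ref{rrv-sharp}).

We use \cite{BG,BHer} as references for semigroup rings and \cite{Schr2} for
graphs and polyhedra. We write $\mathbf{1}$ for a vector of ones and $|c|$ for
the sum of the entries of $c$. Inequalities between vectors are meant entrywise.

\section{Graded cones, gaps, and powers of monomial ideals}

Fix finite sets ${\cal A}\subset\mathbb{Z}^n\times\{1\}$ and
${\cal E}\subset\mathbb{Z}^n\times\{0\}$ whose union $\cal B$ spans
$\mathbb{R}^{n+1}$. The cone generated by $\cal B$ has an irreducible
representation
$$
\mathbb{R}_+{\cal B}=\{g\in\mathbb{R}^{n+1}\vert\,
\langle\ell_i,g\rangle\geq 0\mbox{ for }i=1,\ldots,r\},
$$
in which each $\ell_i$ is a primitive integral vector. We call the $\ell_i$ the
{\it facet normals}. The {\it degree\/} of a vector is its last entry.

\begin{Definition}\rm
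A {\it gap\/} of $\cal B$ is an element of
$(\mathbb{Z}^{n+1}\cap\mathbb{R}_+{\cal B})\setminus\mathbb{N}{\cal B}$. A facet
normal $\ell$ is {\it wide\/} if $\langle\ell,a\rangle\geq 2$ for some
$a\in{\cal A}$. We denote by $\rho({\cal B})$ the rank of the matrix
$W=(\langle\ell,a\rangle)$, with rows indexed by the wide facet normals and
columns indexed by $\cal A$. If there are no wide normals, $\rho({\cal B})=0$.
\end{Definition}

Clearly $\rho({\cal B})$ is at most the number of wide normals, and at most
$\min\{n+1,|{\cal A}|\}$.

Two ingredients of the next proof are familiar. Facets of width one are treated
as in the theory of compressed polytopes \cite{oh,sullivant}. Reflection of a
lattice point in a parallelepiped is the device behind the usual degree bounds
for Hilbert bases \cite{bgt}. We combine them with a descent on the least
multiple of a gap that lies in the semigroup.

\begin{Theorem}\label{half}
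If $\cal B$ has a gap, then it has a gap of degree at most $\rho({\cal B})/2$.
\end{Theorem}

\demo Among the faces of $\mathbb{R}_+{\cal B}$ that contain a gap choose a
minimal one, say $F$. For $g\in\mathbb{R}^{n+1}$ let $L(g)$ be the vector with
entries $\langle\ell,g\rangle$, where $\ell$ runs over the wide normals. The map
$L$ is linear and non-negative on the cone, and the vectors $L(a)$ with
$a\in{\cal A}$ are the columns of $W$. We first show:
\begin{description}
\item{$(*)$} If $g\in F$ is a gap, $a\in{\cal A}\cap F$, and $L(g-a)\geq 0$,
then $g-a$ is a gap in $F$.
\end{description}
Let $\ell$ be a facet normal that is not wide. If $\langle\ell,g\rangle\geq 1$,
then $\langle\ell,g-a\rangle\geq 0$. If $\langle\ell,g\rangle=0$, then the face
of $F$ cut out by $\ell$ contains a gap, so it equals $F$ and
$\langle\ell,g-a\rangle=0$. Hence $g-a\in\mathbb{R}_+{\cal B}$. This vector lies
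in $F$ because $(g-a)+a$ does, and it is not in $\mathbb{N}{\cal B}$ because $g$
is not. This proves $(*)$.

Let $h$ be a gap in $F$ of least degree $k$. By $(*)$ we have
\begin{equation}\label{violates}
L(a)\not\leq L(h)\ \mbox{ for all }a\in{\cal A}\cap F.
\end{equation}
Since $h$ is a non-negative rational combination of $\cal B$, there is a least
positive integer $N$ with $Nh\in\mathbb{N}{\cal B}$. Then $N\geq 2$ and $(N-1)h$
is a gap in $F$. Write
$$
Nh=a_1+\cdots+a_{Nk}+e\ \ \ \ \ (a_j\in{\cal A},\ e\in\mathbb{N}{\cal E}),
$$
where the $a_j$ need not be distinct. They all lie in $F$, as $F$ is a face. The
vectors $L(a_j)$ span a space of dimension at most $\rho({\cal B})$. We apply
Carath\'eodory's theorem to $\frac{1}{N}\sum_jL(a_j)$ and obtain a set
$T\subset\{1,\ldots,Nk\}$ with $|T|\leq\rho({\cal B})$ and numbers $\lambda_j>0$
such that
$$
L(h)=\sum_{j\in T}\lambda_jL(a_j)+\frac{1}{N}L(e).
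$$
Every term on the right is non-negative. Thus $\lambda_jL(a_j)\leq L(h)$, and
Eq.~(\ref{violates}) gives $\lambda_j<1$ for all $j\in T$. Consider the vector
$$
g=(N-1)h-\sum_{j\notin T}a_j=\sum_{j\in T}a_j+e-h.
$$
The second expression shows that $g$ has degree $|T|-k$ and that
$$
L(g)=\sum_{j\in T}(1-\lambda_j)L(a_j)+\Bigl(1-\frac{1}{N}\Bigr)L(e)\geq 0.
$$
Now pass from $(N-1)h$ to $g$ by subtracting the $a_j$ with $j\notin T$ one at a
time. Every vector $g'$ obtained on the way satisfies $L(g')\geq L(g)\geq 0$, so
$(*)$ applies at every step. Therefore $g$ is a gap in $F$. By the choice of $h$
we get $k\leq|T|-k$, and so $2k\leq\rho({\cal B})$. \QED

\begin{Corollary}\label{rrv-half}
A monomial ideal $I\subset R$ with $q$ minimal generators is normal if and only
if $I^k$ is integrally closed for $1\leq k\leq\rho({\cal A}')/2$. In particular,
it suffices to check the powers with
$$
k\leq\min\{\lceil n/2\rceil,\lfloor q/2\rfloor\}.
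$$
\end{Corollary}

\demo Take ${\cal A}=\{(v_1,1),\ldots,(v_q,1)\}$ and
${\cal E}=\{e_1,\ldots,e_n\}$. There are no gaps of degree $0$. By
Eq.~(\ref{closure}), the gaps of degree $k\geq 1$ correspond to the monomials of
$\overline{I^k}\setminus I^k$. The result follows from Theorem~\ref{half} and
the inequality $\rho({\cal A}')\leq\min\{n+1,q\}$. \QED

\medskip

For $q\leq 3$ this recovers the fact that a square-free monomial ideal with at
most three generators is normal \cite[Theorem~3.16]{extremal}.

\begin{Proposition}\label{rrv-sharp}
For each $n\geq 2$ there is a monomial ideal in $n$ variables whose first power
that is not integrally closed has exponent $\lceil n/2\rceil$.
\end{Proposition}

\demo For $n=2$ take $(x_1^2,x_2^2)$. Since we may adjoin an unused variable, it
remains to treat $n=2k-1$ with $k\geq 2$. Put $s=2k-3$, name the variables
$x,z,y_1,\ldots,y_s$, and let $\mathfrak{m}$ be the ideal they generate. With
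indices modulo $s$, set
$$
I_0=(x^3,\,zy_1y_2,\,zy_2y_3,\,\ldots,\,zy_sy_1),\ \ \ \ \ I=I_0+\mathfrak{m}^4.
$$
For $s=1$ this means $I_0=(x^3,zy_1^2)$. We regard the $y_iy_{i+1}$ as the edges
of a cycle of length $s$. Recall that a monomial is integral over the $j$th
power of a monomial ideal if and only if its exponent dominates a non-negative
combination, of total weight $j$, of the exponents of the generators.

First we show that $I_0^j$ is integrally closed for $1\leq j\leq k-2$. Let
$u=x^pz^{p'}y^a\in\overline{I_0^j}$, and let $\lambda$ be the weight of $x^3$ in
a combination as above. Put $j'=\lceil j-\lambda\rceil$. Then $3(j-j')\leq p$
and $j'\leq p'$, so it is enough to see that a product of $j'$ edges divides
$y^a$. If all $a_i$ are positive, this holds because the cycle has a matching of
size $k-2\geq j'$. Otherwise the edges of positive weight lie on a path. The
incidence matrix of a path is totally unimodular, so the edge weights can be
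replaced by integral ones of total at least $j-\lambda$, hence at least $j'$.

Next let $1\leq j\leq k-1$, and let $u\in\overline{I^j}$ be a monomial. Its
degree is $3j+i$ for some $i\geq 0$. If $i\geq j$, then
$u\in\mathfrak{m}^{4j}\subset I^j$. If $i<j$, comparison of degrees shows that
the generators of $I_0$ carry weight at least $j-i$, so
$u\in\overline{I_0^{j-i}}$. For $i\geq 1$ the previous paragraph gives
$u\in I_0^{j-i}\mathfrak{m}^{4i}\subset I^j$. For $i=0$ the exponent of $u$ is
equal to a combination of the exponents of the generators of $I_0$. Let $\mu_l$
be the weight of $zy_ly_{l+1}$. The exponents of $z$ and of the $y_l$ show that
$\sum_l\mu_l$ and all the sums $\mu_{l-1}+\mu_l$ are integers. As $s$ is odd,
each $\mu_l$ is an integer, and then so is the weight of $x^3$. Thus $u\in I^j$
in every case.

Finally take $u=x^2z^{k+2}y_1\cdots y_s$, a monomial of degree $3k+1$. We have
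$$
u^2=x^3\cdot(xz^7)\cdot\prod_{l=1}^szy_ly_{l+1}\in I^{1+2+s}=I^{2k},
$$
so $u\in\overline{I^k}$. If $u$ were in $I^k$, it would be divisible by a
product of $k-1$ generators of $I_0$. None of them can be $x^3$, so the degree
of $u$ in the $y_l$ would be at least $2k-2>s$, a contradiction. \QED

\begin{Remark}\rm
Let $P\subset\mathbb{R}^n$ be an $n$-dimensional lattice polytope with $m$
facets of lattice width at least two. Take ${\cal E}=\emptyset$ and
${\cal A}=(P\cap\mathbb{Z}^n)\times\{1\}$. Theorem~\ref{half} shows that the
Ehrhart ring of $P$ is generated in degree one, provided that every lattice
point of $kP$ is a sum of $k$ lattice points of $P$ for
$k\leq\min\{m,n+1\}/2$. This is automatic if $m\leq 3$. The case $m=0$ is that
of compressed polytopes.
\end{Remark}

\section{Independence polytopes and normal Rees algebras}

In this section $J=I_c(G)$, and an {\it independent vector\/} is the incidence
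vector of an independent set of $G$. The first lemma is a form of the known
relation between normality and integer rounding, see \cite{bt,bdv}.

\begin{Lemma}\label{dictionary}
For $k\geq 1$, the ideal $J^k$ is integrally closed if and only if every
$w\in kP(G)\cap\mathbb{Z}^n$ is a sum of $k$ independent vectors.
\end{Lemma}

\demo The ideal $J$ is generated by the monomials $x^{\mathbf{1}-w}$ with $w$
independent. Hence $x^a\in J^k$ if and only if $k\mathbf{1}-a$ is dominated by a
sum of $k$ independent vectors. Likewise $x^a\in\overline{J^k}$ if and only if
$k\mathbf{1}-a$ is dominated by a point of $kP(G)$. Let $w(a)$ be obtained from
$k\mathbf{1}-a$ by changing its negative entries to zero. Since independence is
inherited by subsets, the first condition says that $w(a)$ is a sum of $k$
independent vectors, and the second says that $w(a)\in kP(G)$. To finish, note
that any $w\in kP(G)\cap\mathbb{Z}^n$ equals $w(a)$ for
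$a=k\mathbf{1}-w\in\mathbb{N}^n$. \QED

\begin{Lemma}\label{square}
The ideals $J$ and $J^2$ are integrally closed.
\end{Lemma}

\demo The independent vectors are the integral solutions of the system formed by
$0\leq y_i\leq 1$ for all $i$ and $y_i+y_j\leq 1$ for all edges. This settles
the case $k=1$ of Lemma~\ref{dictionary}. Let $w\in 2P(G)\cap\mathbb{Z}^n$.
Write $w/2$ as a convex combination of independent vectors, and let $w_1$ be one
that has a positive coefficient. Each inequality of the system has slack $0$ or
$1$ at $w_1$, and it has slack $0$ at $w_1$ if it has slack $0$ at $w/2$. Twice
its slack at $w/2$ is an integer. It follows that $w-w_1$ satisfies the system,
so it is an independent vector. \QED

\begin{Theorem}\label{five}
The Rees algebra $R[Jt]$ is normal if and only if $J^k$ is integrally closed for
$3\leq k\leq\rho(G)/2$. In particular $R[Jt]$ is normal and Cohen-Macaulay if
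$\rho(G)\leq 5$, for instance if $P(G)$ has at most five non-clique facets.
\end{Theorem}

\demo Let ${\cal E}=\emptyset$ and let ${\cal B}={\cal A}$ consist of the
vectors $(w,1)$ with $w$ independent. The facet normals of
$\mathbb{R}_+{\cal B}$ are $e_1,\ldots,e_n$ and the vectors $(-c,d)$ coming from
Eq.~(\ref{facet}). No $e_i$ is wide. The largest value of $(-c,d)$ on $\cal A$
is $d$, attained at the empty set. Thus the wide normals correspond to the
non-clique facets. Since $\cal A$ spans $\mathbb{R}^{n+1}$, we obtain
$\rho({\cal B})=\rho(G)$.

By Lemma~\ref{dictionary}, $\cal B$ has a gap of degree $k\geq 1$ if and only if
$J^k$ is not integrally closed. It has no gap of degree $0$, and by
Lemma~\ref{square} it has none of degree $1$ or $2$. The statements on normality
now follow from Theorem~\ref{half}. A normal affine semigroup ring is
Cohen-Macaulay by Hochster's theorem \cite[Theorem~6.3.5]{BHer}. \QED

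\medskip

An {\it odd hole\/} is an induced cycle of odd length at least five. A graph is
{\it $h$-perfect\/} if each of its non-clique facets has the form
$\sum_{x_i\in C}y_i\leq(|C|-1)/2$ for an odd hole $C$. A {\it clique cutset\/}
is a clique, possibly empty, whose removal leaves a disconnected graph.

\begin{Corollary}\label{classes}
The algebra $R[Jt]$ is normal in each of the following cases\/{\rm :}
\begin{description}
\item{\rm (a)} $G$ is $h$-perfect and has at most five odd holes.\vspace{-1mm}
\item{\rm (b)} $\rho(H)\leq 5$ for every induced subgraph $H$ of $G$ that has no
clique cutset.
\end{description}
\end{Corollary}

\demo Part (a) is immediate from Theorem~\ref{five}. For (b) we verify the
condition of Lemma~\ref{dictionary} by induction on $n$. It is trivial for a
graph with no edges, and Theorem~\ref{five} gives it for a graph with no clique
cutset. In the remaining case $G$ is the union of two proper induced subgraphs
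$G_1,G_2$ that meet in a clique $Q$. Let $w\in kP(G)\cap\mathbb{Z}^n$. By
induction its restrictions to $G_1$ and $G_2$ decompose into independent sets
$S_1,\ldots,S_k$ and $S_1',\ldots,S_k'$. Each of these sets contains at most one
vertex of $Q$, and each $x_i\in Q$ occurs $w_i$ times in either list. After
reordering we may thus assume $S_j\cap Q=S_j'\cap Q$ for all $j$. The sets
$S_j\cup S_j'$ are independent and decompose $w$. \QED

\medskip

Let $\Gamma$ be the prism formed by two triangles $p_1p_2p_3$ and $q_1q_2q_3$
together with the edges $p_iq_i$. Let $G_0$ be the complement of its line graph.
The nine vertices of $G_0$ are the edges of $\Gamma$, and two of them are
adjacent when they are disjoint. Laurent and Seymour found that $G_0$ is
$h$-perfect and not $3$-colourable \cite[p.~1207]{Schr2}. This graph shows that
the number five cannot be increased in Theorem~\ref{five} or in
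Corollary~\ref{classes}.

\begin{Proposition}\label{six}
The graph $G_0$ has exactly six odd holes and exactly six non-clique facets. The
Rees algebra of $J=I_c(G_0)$ is neither normal nor Cohen-Macaulay.
\end{Proposition}

\demo The maximal independent sets of $G_0$ are the six stars and the two
triangles of $\Gamma$. Every edge of $\Gamma$ lies in two stars, so
$\mathbf{1}\in 3P(G_0)$. Suppose that three maximal independent sets cover
$\Gamma$. The edges $p_iq_i$ are disjoint and lie in no triangle, so the three
sets are stars with distinct centres. Two of the centres belong to the same
triangle, and their stars overlap. Hence at most eight edges are covered, a
contradiction. By the proof of Lemma~\ref{dictionary},
$$
f=(x_1\cdots x_9)^2t^3\in\overline{R[Jt]}\setminus R[Jt].
$$

Since the pentagon is self-complementary, the holes of length five in $G_0$
correspond to the $5$-cycles of $\Gamma$. There are six of these, one avoiding
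each vertex. The line graph of $\Gamma$ is connected and $4$-regular, so it has
no proper induced $4$-regular subgraph. This excludes a hole of length seven in
$G_0$. There is no hole of length nine because $G_0$ is $4$-regular. By
$h$-perfection $G_0$ has at most six non-clique facets, and by
Theorem~\ref{five} it has at least six.

All edges of $\Gamma$ except $p_1q_1$ are covered by the triangle $p_1p_2p_3$
and the stars at $q_2,q_3$. All edges except $p_1p_2$ are covered by the stars
at $p_3,q_1,q_2$. By symmetry $x_if\in R[Jt]$ for every $i$. Let
$\mathfrak{n}=(x_1,\ldots,x_9)R[Jt]$. As $J$ has eight generators,
$\dim R[Jt]/\mathfrak{n}\leq 8$, whereas $R[Jt]$ is an affine domain of
dimension $10$. So $\mathfrak{n}$ has height at least two. If $R[Jt]$ were
Cohen-Macaulay, $\mathfrak{n}$ would contain a regular sequence $u,v$. The
relation $v(uf)=u(vf)$ would then give $uf\in uR[Jt]$, that is, $f\in R[Jt]$.
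This is a contradiction. \QED

\begin{Remark}\rm
The condition $\rho(G)\leq 5$ is not necessary for normality, and the
combinatorial characterization asked for in \cite{dmv} is not obtained here. We
also do not know whether $J$ must be normal when $G$ contains only one minimal
imperfect induced subgraph. It need not be normal when $G$ contains two, as is
shown by the complement of two disjoint pentagons \cite{mos,dmv}.
\end{Remark}

\section{Gorenstein Rees algebras of square-free ideals}

If $I=x^aI'$, then $R[It]$ and $R[I't]$ are isomorphic. Hence, in classifying
the square-free monomial ideals with Gorenstein Rees algebra, we may disregard
principal ideals and assume that the height is at least two.

\begin{Lemma}\label{sum-one}
Let $I$ be a proper monomial ideal of height at least two. Then
$\overline{R[It]}$ is Gorenstein if and only if $|\ell|=1$ for every facet
normal $\ell$ of $\mathbb{R}_+(I)$.
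\end{Lemma}

\demo By the Danilov-Stanley theorem, $\overline{R[It]}$ is Gorenstein if and
only if there is $g\in\mathbb{Z}^{n+1}$ with $\langle\ell,g\rangle=1$ for all
facet normals $\ell$; see \cite[Theorem~6.3.5]{BHer} and \cite[Chapter~6]{BG}.
The vector $e_{n+1}$ is a facet normal. So is $e_i$ for each $i\leq n$, because
some generator of $I$ is not divisible by $x_i$. Thus the only candidate for $g$
is $\mathbf{1}$. \QED

\medskip

We shall need the following result of Padberg \cite{padberg1,padberg2}, see also
\cite{shepherd}.

\begin{Theorem}\label{padberg}
If $H$ is not perfect and all its proper induced subgraphs are perfect, then
$P(H)$ has exactly one non-clique facet, namely $|y|\leq\alpha(H)$, where
$\alpha(H)$ is the independence number of $H$.
\end{Theorem}

\begin{Theorem}\label{gorenstein}
For a proper square-free monomial ideal $I$ of height at least two, the
following conditions are equivalent\/{\rm :}
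\begin{description}
\item{\rm (a)} $I=I_c(G)$ for a perfect graph $G$.\vspace{-1mm}
\item{\rm (b)} $R[It]$ is Gorenstein.\vspace{-1mm}
\item{\rm (c)} $\overline{R[It]}$ is Gorenstein.
\end{description}
\end{Theorem}

\demo (a) $\Rightarrow$ (b) and (c). This is the argument of
\cite[Corollary~2.12]{perfect}, in which unmixedness is needed only to produce a
standard grading. An isolated vertex merely adjoins a variable, so assume there
is none. The algebra $R[It]$ is normal. By \cite[Proposition~2.2]{perfect}, the
facet normals of $\mathbb{R}_+(I)$ are the vectors
$$
\textstyle\sum_{x_i\in Q}e_i-(|Q|-1)e_{n+1},
$$
where $Q$ is a clique of $G$, possibly empty. The entries of each of them add up
to $1$, so Lemma~\ref{sum-one} applies.

(c) $\Rightarrow$ (a). Let $C\subset X$ generate a minimal prime of $I$. The
vector $\ell=\sum_{x_i\in C}e_i-e_{n+1}$ is non-negative on $\mathbb{R}_+(I)$.
For each $x_i\in C$ there is a generator $x^{v_j}$ whose support meets $C$ only
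in $x_i$. The corresponding vectors $(v_j,1)$, together with the $e_i$ for
$x_i\in X\setminus C$, are $n$ linearly independent vectors orthogonal to
$\ell$. So $\ell$ is a facet normal, and Lemma~\ref{sum-one} gives $|C|=2$. It
follows that $I=I_c(G)$ for a graph $G$.

Let $\langle c,y\rangle\leq d$ be a facet of $P(G)$ as in Eq.~(\ref{facet}), and
put $\ell=(c,d-|c|)$. This vector is primitive. For $i\leq n$ and for every
independent vector $w$ we have
$$
\langle\ell,e_i\rangle=c_i\geq 0,\ \ \ \ \
\langle\ell,(\mathbf{1}-w,1)\rangle=d-\langle c,w\rangle\geq 0.
$$
The vectors $e_i$ and $(\mathbf{1}-w,1)$ generate $\mathbb{R}_+(I)$, and the
last inequality is an equality for $n$ affinely independent choices of $w$. Thus
$\ell$ is a facet normal of $\mathbb{R}_+(I)$. By Lemma~\ref{sum-one} we get
$d=|\ell|=1$. Hence $\rho(G)=0$, and $G$ is perfect.

(b) $\Rightarrow$ (a). For $U\subset X$ let $I_U\subset K[U]$ be the ideal
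obtained from $I$ by setting the variables outside $U$ equal to $1$. Inverting
these variables turns $R[It]$ into a Laurent polynomial ring over $K[U][I_Ut]$.
Therefore $K[U][I_Ut]$ is Gorenstein for every $U$.

First let $U$ generate a minimal prime of $I$. Then $I_U$ is the ideal generated
by $U$, which is normal. The implication (c) $\Rightarrow$ (a), applied to
$I_U$, gives $|U|=2$. Thus $I=I_c(G)$ for a graph $G$. Suppose that $G$ is not
perfect, and let $U$ be a minimal set of vertices that induces an imperfect
subgraph $H$. Then $I_U=I_c(H)$. By Theorem~\ref{padberg} we have $\rho(H)=1$,
so $K[U][I_Ut]$ is normal by Theorem~\ref{five}. Being normal and Gorenstein, it
satisfies (c). Hence $H$ is perfect, a contradiction. \QED

\begin{Corollary}
A graph $G$ is perfect if and only if $R[I_c(G)t]$ is Gorenstein. Every
Gorenstein Rees algebra of a square-free monomial ideal is normal.
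\end{Corollary}

\demo The first assertion is part of Theorem~\ref{gorenstein}. The second
follows from Theorems~\ref{gorenstein} and \ref{five}, after removing the
greatest common divisor of the generators. \QED

\begin{thebibliography}{99}

\bibitem{anr} I. Al-Ayyoub, M. Nasernejad and L. G. Roberts, Normality of cover
ideals of graphs and normality under some operations, Results Math. {\bf 74}
(2019), Paper 140.

\bibitem{am} M. Ataka and N. Matsuoka, Normality of monomial ideals in three
variables, arXiv:2602.01782.

\bibitem{bt} S. Baum and L. E. Trotter, Integer rounding for polymatroid and
branching optimization problems, SIAM J. Algebraic Discrete Methods {\bf 2}
(1981), 416--425.

\bibitem{benchetrit} Y. Benchetrit, Integer round-up property for the chromatic
number of some $h$-perfect graphs, arXiv:1406.0757.

\bibitem{bdv} J. P. Brennan, L. A. Dupont and R. H. Villarreal, Duality,
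$a$-invariants and canonical modules of rings arising from linear optimization
problems, Bull. Math. Soc. Sci. Math. Roumanie {\bf 51} (2008), 279--305.

\bibitem{BG} W. Bruns and J. Gubeladze, {\it Polytopes, Rings, and K-Theory},
Springer, 2009.

\bibitem{bgt} W. Bruns, J. Gubeladze and N. V. Trung, Normal polytopes,
triangulations, and Koszul algebras, J. Reine Angew. Math. {\bf 485} (1997),
123--160.

\bibitem{BHer} W. Bruns and J. Herzog, {\it Cohen-Macaulay Rings}, Cambridge
University Press, 1993.

\bibitem{extremal} T. Chau, A. Duval, S. Faridi, T. Holleben, S. Morey and
L. \c{S}ega, Symbolic powers and integral closures via extremal ideals,
arXiv:2602.05076.

\bibitem{chvatal} V. Chv\'atal, On certain polytopes associated with graphs,
J. Combin. Theory Ser. B {\bf 18} (1975), 138--154.

\bibitem{dmv} L. A. Dupont, H. Mu\~noz-George and R. H. Villarreal, Normality
criteria for monomial ideals, arXiv:2208.08588.

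\bibitem{hht} J. Herzog, T. Hibi and N. V. Trung, Symbolic powers of monomial
ideals and vertex cover algebras, Adv. Math. {\bf 210} (2007), 304--322.

\bibitem{ht} T. Hibi and A. Tsuchiya, Reflexive polytopes arising from perfect
graphs, arXiv:1703.04410.

\bibitem{km} K. Kilakos and O. Marcotte, Fractional and integral colourings,
Math. Programming {\bf 76} (1997), 333--347.

\bibitem{mos} K. Matsuda, H. Ohsugi and K. Shibata, Toric rings and ideals of
stable set polytopes, arXiv:1603.01850.

\bibitem{oh} H. Ohsugi and T. Hibi, Convex polytopes all of whose reverse
lexicographic initial ideals are squarefree, Proc. Amer. Math. Soc. {\bf 129}
(2001), 2541--2546.

\bibitem{padberg1} M. W. Padberg, Perfect zero-one matrices, Math. Programming
{\bf 6} (1974), 180--196.

\bibitem{padberg2} M. W. Padberg, Almost integral polyhedra related to certain
combinatorial optimization problems, Linear Algebra Appl. {\bf 15} (1976),
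69--88.

\bibitem{rrv} L. Reid, L. G. Roberts and M. A. Vitulli, Some results on normal
homogeneous ideals, Comm. Algebra {\bf 31} (2003), 4485--4506.

\bibitem{Schr2} A. Schrijver, {\it Combinatorial Optimization: Polyhedra and
Efficiency}, Springer, 2003.

\bibitem{shepherd} F. B. Shepherd, Near-perfect matrices, Math. Programming
{\bf 64} (1994), 295--323.

\bibitem{sullivant} S. Sullivant, Compressed polytopes and statistical
disclosure limitation, Tohoku Math. J. {\bf 58} (2006), 433--445.

\bibitem{perfect} R. H. Villarreal, Rees algebras and polyhedral cones of ideals
of vertex covers of perfect graphs, J. Algebraic Combin. {\bf 27} (2008),
293--305; arXiv:math/0607329.

\end{thebibliography}

\end{document}
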